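\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,microtype}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\eps}{\varepsilon}

\title{Tripods and accessibility of collapsed Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We give a short proof of a theorem of Feng and Ures: on a closed three-manifold whose fundamental group is not virtually solvable, all $C^1$ collapsed Anosov flows are accessible. As in their theorem, there is no hypothesis of recurrence or of strong collapse. The proof takes place over the orbit space of the model flow. An elementary argument with three rays replaces the classification of partially hyperbolic diffeomorphisms on hyperbolic and Seifert manifolds. Geometrization and Novikov's theorem for the $su$-lamination are not needed either.
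\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation and background}

A partially hyperbolic diffeomorphism is \emph{accessible} if one can travel between any two points along finitely many strong stable and strong unstable arcs. The notion goes back to Brin and Pesin~\cite{BP74}, and Pugh and Shub~\cite{PS00} based their approach to stable ergodicity on it. When the center is one-dimensional, accessibility is a dense property~\cite{HHU08a,BHHTU08}, and it implies ergodicity for $C^2$ volume-preserving maps~\cite{BW10,HHU08a}.

In dimension three one hopes to list the exceptions. Hertz, Hertz and Ures~\cite{HHU08b} conjectured that nonergodic conservative examples exist only on certain torus bundles. Feng and Ures~\cite{FU26} state the following version, in which no invariant measure appears.

\begin{conjecture}[Hertz--Hertz--Ures]\label{conj:hhu}
On a closed connected three-manifold whose fundamental group is not virtually solvable, all $C^1$ partially hyperbolic diffeomorphisms are accessible.
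\end{conjecture}

Fenley and Potrie verified it for discretized Anosov flows~\cite{FP22} and for collapsed Anosov flows without wandering points~\cite{FP24a}. They also showed that chain-transitive partially hyperbolic diffeomorphisms are collapsed Anosov flows when the fundamental group has exponential growth~\cite{FP25}. This makes collapsed Anosov flows the central case of Conjecture~\ref{conj:hhu}.

\subsection{The accessibility theorem}

A collapsed Anosov flow, in the sense of Barthelm\'e, Fenley and Potrie~\cite{BFP23}, is a partially hyperbolic diffeomorphism $f$ satisfying
\[
f\circ h=h\circ\beta.
\]
Here $\beta$ is a self orbit equivalence of a topological Anosov flow $\phi$, and $h$ is a map homotopic to the identity that carries orbits of $\phi$ to center curves. Nothing is assumed about the fibers of $h$ or about the images of the weak leaves of $\phi$. Our purpose is to give a simpler proof of the main result of~\cite{FU26}.

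\begin{theorem}[Feng--Ures]\label{thm:main}
Suppose that the closed connected three-manifold $M$ has a fundamental group that is not virtually solvable. Then every $C^1$ collapsed Anosov flow on $M$ is accessible.
\end{theorem}

To our knowledge, the only earlier proof is the one in~\cite{FU26}, which extends the strategy of~\cite{FP24a}. It pulls back by $h$ the lamination $\Gamma$ formed by the nonopen accessibility classes, and shows that every orbit meets the pullback. It excludes compact leaves through the classification of Anosov tori, completes the pullback to a foliation, and applies Novikov's theorem. This leads to a closed curve next to a periodic lozenge. If an iterate of $\beta$ preserves the lozenge, a result on expansive factors of circle maps gives a contradiction. Otherwise a trichotomy for $\beta$, which rests on geometrization~\cite[Proposition 2.5]{FP24a}, shows that $M$ is hyperbolic or Seifert fibered. These two cases are settled by the classification theorems of~\cite{FP24b}, which provide new collapse data with stronger properties.

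We keep the pullback and the closed curve, and we keep the given data $(\phi,h,\beta)$ throughout. The classification theorems, the trichotomy for $\beta$, the treatment of compact leaves, the completion and the result on circle factors all disappear. What we quote is the existence of $\Gamma$ and standard facts about the flow $\phi$ alone, chiefly the structure of its orbit space. They are stated in Section~\ref{sec:prelim}. No result of~\cite{FU26} is used.

\subsection{Closed traces of the pullback lamination}

The set $\Lambda=h^{-1}(\Gamma)$ is a lamination transverse to $\phi$. Its leaves cut the weak stable and weak unstable leaves of $\phi$ along curves, which we call \emph{traces}. The new step is the following statement. Skew flows are recalled in Theorem~\ref{thm:flows}.

\begin{theorem}\label{thm:skew}
Let $f$ be a $C^1$ collapsed Anosov flow with data $(\phi,h,\beta)$, and let $\Gamma$ be a nonempty invariant $su$-lamination. If $\phi$ is skew, then $h^{-1}(\Gamma)$ has no closed trace.
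\end{theorem}

The trace is not assumed to be periodic under $\beta$. This is why we need no information on the isotopy class of $\beta$ or on the geometry of $M$.

\subsection{Outline of the proof}

The diffeomorphism $f$ enters through one principle: if the forward $\beta$-iterates of an arc in a trace stay bounded in the universal cover, then $h$ maps the arc into a strong stable leaf. Strong leaves contain no essential loops, so no closed trace is periodic under $\beta$.

Closed traces are found on the sides of periodic orbits. If some orbit misses $\Lambda$, they appear next to the boundary periodic orbits of the set of such orbits. If every orbit meets $\Lambda$, they appear on a side of each periodic lozenge. In the first case there are finitely many candidates, so one is $\beta$-periodic. In the second case the same is true when $\phi$ is not $\R$-covered, because there are finitely many nonseparated weak leaves. Only skew flows remain.

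For a skew flow, a point of a closed trace is the center of a \emph{tripod}, made of the two halves of the lifted trace and one half of the other trace through that point. We show that there are no shortcuts between the legs of a tripod. By the principle above, two legs cannot then leave the strong stable leaf of the center on the same side. That leaf has only two sides in its $su$-leaf, and the two halves of the closed trace do leave it. So the third leg is mapped into the strong stable leaf. For the same reason it is mapped into the strong unstable leaf, and hence to a point. This is impossible, since it is unbounded.

Several ideas come from earlier work. Pulling back $\Gamma$, and taking last intersections along a free side, are due to Feng and Ures~\cite{FU26}. Using the opposite translations at the corners of a lozenge is due to Fenley and Potrie~\cite{FP24a}. The extension of transverse surfaces along weak leaves in Lemma~\ref{lem:height} is the mechanism of Fenley~\cite[Proposition 4.3]{Fen99b}, and Lemma~\ref{lem:low} is close in spirit to his study of nonregulating flows~\cite{Fen05}. Lemma~\ref{lem:free} is a form of the boundary periodic point argument of Newhouse and Palis~\cite{NP73}; compare~\cite{BBY17} and~\cite[Section 5]{FU26}. We have not seen the tripod argument elsewhere.

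Section~\ref{sec:prelim} collects the quoted results. Section~\ref{sec:pullback} describes the pullback and proves the principle on bounded arcs. Section~\ref{sec:sides} constructs closed traces. Theorem~\ref{thm:skew} is proved in Section~\ref{sec:skew}, and Theorem~\ref{thm:main} in Section~\ref{sec:main}.

\section*{Disclosure of AI use}
This paper, including its proofs, was written by an AI system. The sources of borrowed ideas are named above.

\section{Preliminaries}\label{sec:prelim}

Throughout, $M$ is a closed connected Riemannian three-manifold, $\wt M$ is its universal cover, and $G$ is the deck group. Tildes denote lifts to $\wt M$. We make no orientability assumption.

\subsection{Partial hyperbolicity and \texorpdfstring{$su$}{su}-laminations}

A $C^1$ diffeomorphism $f$ of $M$ is \emph{partially hyperbolic} if it preserves a continuous splitting $TM=E^s\oplus E^c\oplus E^u$ into line bundles, such that some iterate contracts $E^s$, expands $E^u$, and at every point acts on $E^c$ at a rate strictly between the other two. The bundles $E^s$ and $E^u$ are tangent to invariant foliations $\cW^s$ and $\cW^u$. Their leaves, the \emph{strong leaves}, are lines. Consequently,
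\begin{equation}\label{eq:lines}
\text{$x$ and $\gamma x$ never lie on one lifted strong leaf}\qquad(x\in\wt M,\ \gamma\in G\setminus\{1\}).
\end{equation}

The \emph{accessibility class} of a point consists of the points joined to it by a finite chain of strong arcs. An \emph{$su$-lamination} is a compact lamination by $C^1$ surfaces tangent to $E^s\oplus E^u$, each saturated by $\cW^s$ and $\cW^u$. It is \emph{invariant} if $f$ permutes its leaves.

\begin{theorem}[{\cite[Proposition A.3]{HHU08a}}]\label{thm:hhu}
The nonopen accessibility classes of $f$ are the leaves of an invariant $su$-lamination. Since $M$ is connected, this lamination is nonempty if $f$ is not accessible.
\end{theorem}

We use two kinds of charts for an $su$-lamination. In a \emph{lamination chart}, the plaques are disjoint, nearly horizontal $C^1$ graphs, and $E^c$ is nearly vertical. A \emph{product chart} is a disk in a leaf on which $\cW^s$ and $\cW^u$ are the two coordinate foliations. By compactness there is $\delta>0$ such that every intrinsic ball of radius $2\delta$ in a leaf lies in a product chart whose strong segments have length at most $1$.

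\subsection{The orbit space of a topological Anosov flow}

Let $\phi$ be a topological Anosov flow on $M$~\cite[Definition 2.1]{BFP23}. Thus $\phi$ is nonsingular and expansive, and it preserves two transverse foliations, the weak stable and weak unstable ones. In their leaves, orbits are respectively forward and backward asymptotic. The results below were first proved for smooth flows, by topological methods. For the present generality see~\cite{Fen99a,BF13,BM25}.

The orbit space $\cO$ of $\wt\phi$ is a plane~\cite{Bar95,Fen94}. We fix an identification
\[
\wt M=\cO\times\R,\qquad \wt\phi_s(o,t)=(o,t+s),
\]
and write $q:\wt M\to\cO$ for the projection. The point $(o,t)$ lies \emph{over} $o$ and has \emph{height} $t$. The weak foliations project to two transverse foliations of $\cO$, whose leaves we call \emph{stable} and \emph{unstable lines}. A \emph{segment} is a compact interval in such a line. A \emph{rectangle} is an embedded copy of $[0,1]^2$ in which horizontal segments are stable and vertical segments are unstable. As for any nonsingular foliation of the plane, a line meets a rectangle in a connected set.

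\begin{lemma}\label{lem:contraction}
For every compact $K\subset\cO$ and $\eps>0$ there is $T$ with the following property. If $o$ and $o'$ lie on a stable segment contained in $K$ and $t\ge T$, then the orbit $o'$ passes within $\eps$ of $(o,t)$. The same holds for unstable segments and $t\le -T$.
\end{lemma}

\begin{proof}
For short segments this is the uniform contraction of local stable sets of an expansive flow~\cite[Lemmas 2.5 and 2.7]{Oka90}; see also the preliminary lemmas of~\cite{Iak24}. Covering $K$ by finitely many small rectangles cuts every segment in $K$ into a bounded number of short ones. Apply the local statement to these in turn.
\end{proof}

A point $p\in\cO$ is \emph{periodic} if a nontrivial element of $G$ fixes it. Such an element shifts the heights over $p$ by a nonzero constant. A \emph{side} at a periodic point $p$ is one of the four open half-lines issuing from $p$. A \emph{lozenge} is a properly embedded copy of
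\[
[0,1]^2\setminus\{(0,1),(1,0)\}
\]
in $\cO$, again with stable horizontals and unstable verticals. Note that we include the boundary. Its \emph{corners} are $(0,0)$ and $(1,1)$, and its four edges are half-lines issuing from them. A point is a corner of at most four lozenges. A lozenge is \emph{periodic} if it has a periodic corner.

\begin{proposition}[{\cite{Fen94}; see also \cite[Section 2.1]{FP24a}}]\label{prop:periodic}\leavevmode
\begin{enumerate}
\item A line preserved by a nontrivial element of $G$ contains a periodic point. No line contains two periodic points.
\item The stabilizer in $G$ of a side is infinite cyclic, and its nontrivial elements fix no point of the side.
\item A periodic lozenge is preserved by an element of $G$ that fixes both corners, raises heights over one of them, and lowers heights over the other.
\end{enumerate}
\end{proposition}

Two distinct lines of the same foliation are \emph{nonseparated} if some sequence of lines converges to both. A line with such a partner is called \emph{branching}.

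\begin{theorem}[Barbot, Fenley]\label{thm:flows}
If $G$ is not virtually solvable, one of the following holds.
\begin{enumerate}
\item The flow is \emph{skew}: the orbit space can be identified with the strip $\{(a,b)\in\R^2:a<b<a+1\}$, with stable lines horizontal and unstable lines vertical. For a skew flow, periodic points are dense in $\cO$.
\item There are branching lines. They are finite in number modulo $G$, and each contains a periodic corner of a lozenge.
\end{enumerate}
\end{theorem}

Indeed, a flow without branching lines is either a suspension, in which case $G$ is virtually solvable, or skew and transitive~\cite{Bar95,Fen94}. The assertions in (2) are~\cite[Theorems D and F]{Fen98}.

\subsection{Collapse data}

A partially hyperbolic diffeomorphism $f$ is a \emph{collapsed Anosov flow}~\cite[Definition 2.7]{BFP23} if $f\circ h=h\circ\beta$, where:
\begin{itemize}
\item $\beta$ is a homeomorphism of $M$ that maps oriented orbits of a topological Anosov flow $\phi$ to oriented orbits of $\phi$;
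\item $h:M\to M$ is continuous and homotopic to the identity, and each curve $t\mapsto h(\phi_t(x))$ is differentiable, with derivative in $E^c\setminus\{0\}$.
\end{itemize}
The map $h$ is onto. It has a lift $\wt h$ that commutes with $G$ and moves points a bounded distance. For every lift $B$ of $\beta^k$ there is a lift $F$ of $f^k$ with
\begin{equation}\label{eq:semiconj}
F\circ\wt h=\wt h\circ B.
\end{equation}
The map $B$ normalizes $G$ and preserves the order of heights along orbits. Since weak leaves are characterized by asymptotic behavior, the induced map of $\cO$ preserves both foliations.

Two symmetries will be useful. We may reverse $\phi$, which exchanges stable and unstable lines. Independently, we may invert $f$ and $\beta$, which exchanges $\cW^s$ and $\cW^u$.

\section{Sections of the pullback lamination}\label{sec:pullback}

From now on $f$ is a collapsed Anosov flow with data $(\phi,h,\beta)$, and $\Gamma$ is a nonempty invariant $su$-lamination. The set $\Lambda=h^{-1}(\Gamma)$ is nonempty, compact and $\beta$-invariant. We study it through graphs over subsets of $\cO$, so the global position of its leaves will play no role.

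\subsection{Plaques and traces}

A \emph{section} over a connected, locally connected set $Z\subset\cO$ is a continuous map $\sigma:Z\to\wt M$ such that $q\circ\sigma$ is the identity and $\wt h\circ\sigma$ locally takes values in a single plaque of $\wt\Gamma$. We identify a section with its image. Deck transformations map sections to sections, and by~\eqref{eq:semiconj} so do lifts of iterates of $\beta$.

\begin{lemma}\label{lem:box}
Every $x\in\wt\Lambda$ has arbitrarily small neighborhoods in $\wt\Lambda$ that are unions of a continuous family of disjoint sections over one rectangle, with $q(x)$ in its interior. Each of these sections is the local preimage under $\wt h$ of a plaque of $\wt\Gamma$.
\end{lemma}

\begin{proof}
Write $x=(o,t)$. Choose a rectangle $R$ around $o$ and $\tau>0$ such that $\wt h$ maps $R\times[t-\tau,t+\tau]$ into a lamination chart. Along the image of $\{o'\}\times[t-\tau,t+\tau]$, the signed vertical distance to a given plaque has nowhere vanishing derivative. By Darboux's theorem it is strictly monotone. It changes sign when $o'=o$ and the plaque passes through $\wt h(x)$. After shrinking $R$, it changes sign for all $o'\in R$ and all nearby plaques. Its unique zero depends continuously on $o'$ and on the plaque.
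\end{proof}

Thus $\Lambda$ is a lamination transverse to $\phi$. We call these neighborhoods \emph{boxes}, and their sections \emph{plaques}. Fix a $G$-invariant family of boxes, finite modulo $G$, whose relative interiors cover $\wt\Lambda$. We take them so small that each plaque has diameter at most $1$, and its image under $\wt h$ has intrinsic diameter less than $\delta$. We record three immediate consequences.
\begin{itemize}
\item[(S1)] Two sections over the same set either coincide, or one is strictly higher than the other everywhere.
\item[(S2)] There is $\eps_0>0$ such that every $x\in\wt\Lambda$ lies on a plaque that meets all orbits passing within $\eps_0$ of $x$. For $x$ in a compact set, this plaque covers a neighborhood of $q(x)$ of uniform size.
\item[(S3)] If $\sigma$ is a section over a segment $I$, then every point of $\wt\Lambda$ over $I$ that is close enough to $\sigma$ also lies on a section over $I$.
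\end{itemize}

The \emph{stable trace} through $x\in\wt\Lambda$ is the maximal section through $x$ over an interval of the stable line of $q(x)$. The \emph{unstable trace} is defined likewise. These are the lifts of the traces of the introduction. By (S2), a trace projects to an open interval, and if that interval has an endpoint in $\cO$, the absolute value of the height tends to infinity there.

We call a trace \emph{closed} if it projects to a closed curve in $M$, that is, if some nontrivial $\gamma\in G$ preserves it. A closed trace contains no point over the fixed point of $\gamma$ on its line, because $\gamma$ shifts heights there. By Proposition~\ref{prop:periodic}, it is therefore a section over a whole side.

\subsection{Extension of sections}

The contraction of the flow forces high stable traces, and low unstable traces, to be long.

\begin{lemma}\label{lem:height}
For every compact $K\subset\cO$ and $T_0\ge0$ there is $T$ such that the following holds for all stable segments $I\subset K$. Each point of $\wt\Lambda$ over $I$ of height at least $T$ lies on a section over $I$, and this section has height greater than $T_0$ everywhere. The same holds for unstable segments, with heights at most $-T$ and less than $-T_0$.
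\end{lemma}

\begin{proof}
Let $x$ be such a point. If $T$ is large, Lemma~\ref{lem:contraction} and (S2) give a plaque through $x$ that covers $I$. This plaque has diameter at most $1$. For large $T$ the point $x$ is at distance more than $1$ from the compact set $K\times\{T_0\}$, so the section over $I$ never takes the height $T_0$.
\end{proof}

In particular, the height of a section over a stable segment in $K$ is bounded above in terms of $K$ and its height at any one point. Over an unstable segment it is bounded below in the same way. The two bounds combine as follows.

\begin{lemma}\label{lem:rectangle}
A section over two adjacent edges of a rectangle extends over the rectangle.
\end{lemma}

\begin{proof}
Say the section is defined on the left and bottom edges of $[0,1]^2$, and suppose it extends over $[0,1]\times[0,u]$. Each point of this set is joined to the left edge by a stable segment and to the bottom edge by an unstable segment. So the height of the extension is bounded above and below, independently of $u$. By (S2) there is $\rho>0$, independent of $u$, such that the plaque at each point of the extension covers the part of $[0,1]^2$ within $\rho$ of its projection in each coordinate. By (S1), these plaques fit together and extend the section over $[0,1]\times[0,\min(u+\rho,1)]$. Starting from $u=0$, finitely many steps suffice.
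\end{proof}

By (S1), the extensions over different rectangles with a common vertex agree. So the lemma can be applied to a whole family of such rectangles at once.

\subsection{Arcs with bounded iterates}

The next lemma is where the hyperbolicity of $f$ along $\Gamma$ is used.

\begin{lemma}\label{lem:bounded}
Let $B$ be a lift of a positive iterate of $\beta$, and let $\alpha$ be a compact arc in a trace. If the arcs $B^n\alpha$, $n\ge0$, have bounded diameter, then $\wt h(\alpha)$ lies in one leaf of $\wt\cW^s$.
\end{lemma}

\begin{proof}
Suppose not. After passing to a subarc, $\wt h(\alpha)$ lies in a product chart and projects along $\wt\cW^s$ onto a nontrivial strong unstable arc $J$.

There is $N$ such that each $B^n\alpha$ meets at most $N$ boxes. A line meets the base rectangle of a box in a connected set, so by (S1) an arc of a trace meets a box in a subarc of a single plaque. Hence $F^n\wt h(\alpha)=\wt h(B^n\alpha)$ is a union of at most $N$ subpaths, each of intrinsic diameter less than $\delta$ in a leaf of $\wt\Gamma$.

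Lift the $F^n$-image of our product chart to the universal cover of that leaf. For large $n$, the contraction of $\wt\cW^s$ puts every point of $F^nJ$ within $\delta$ of $F^n\wt h(\alpha)$ there. So $F^nJ$ is covered by $N$ product charts whose strong segments have length at most $1$. On a simply connected surface, a leaf of a nonsingular foliation crosses a chart at most once, by the Poincar\'e--Bendixson argument. Thus $F^nJ$ has length at most $N$ for all large $n$, although $\wt\cW^u$ is expanded.
\end{proof}

\section{Periodic sides and closed traces}\label{sec:sides}

This section gives one criterion for a side to carry a closed trace, and then verifies it in two complementary situations. They are distinguished by the set
\[
C=\cO\setminus q(\wt\Lambda)
\]
of orbits that miss $\wt\Lambda$. This set is closed by (S2), and it is invariant under $G$ and under lifts of $\beta$.

\subsection{Blocked sides}

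Let $r$ be a side at $p$. A point $x\in\wt\Lambda$ over $r$ \emph{reaches} $p$ if it lies on a section over the segment from $q(x)$ to $p$. We call $r$ \emph{blocked} if over every point of $r$ there is a point of $\wt\Lambda$ that does not reach $p$.

\begin{lemma}\label{lem:blocked}
Over a blocked side $r$ there is a closed trace that is preserved by every deck transformation, and every lift of an iterate of $\beta$, that preserves $r$.
\end{lemma}

\begin{proof}
Assume that $r$ is stable. Let $X$ be the set of points of $\wt\Lambda$ over $r$ that do not reach $p$. It is closed in $r\times\R$ by (S3), and it contains every section over a subsegment of $r$ that meets it. By Lemma~\ref{lem:height}, its height is bounded above over each compact part of $r$. So over each $o\in r$ there is a highest point $\sigma(o)$ of $X$.

Fix $o$, and let $\sigma_o$ be the section through $\sigma(o)$ over a short subsegment of $r$ around $o$. For $o'$ near $o$, the point $\sigma(o')$ is at least as high as $\sigma_o(o')$, so it stays in a compact set. By (S2), the section through $\sigma(o')$ extends over $o$ when $o'$ is close enough. It lies in $X$, so it is not higher than $\sigma_o$ at $o$. By (S1), $\sigma(o')=\sigma_o(o')$. Therefore $\sigma$ is a section over $r$.

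The maps in the statement preserve $X$ and the order of heights, so they preserve $\sigma$. In particular, so does the stabilizer of $r$ in $G$. Hence $\sigma$ cannot extend over $p$, and it is a closed trace.
\end{proof}

\begin{proposition}\label{prop:no-periodic}
No blocked side is preserved by a lift of a positive iterate of $\beta$.
\end{proposition}

\begin{proof}
Suppose that such a lift $B$ preserves the blocked side $r$. Let $c$ be the closed trace of Lemma~\ref{lem:blocked}, and let $\gamma$ generate the stabilizer of $r$ in $G$. Then $Bc=c$ and $B\gamma B^{-1}=\gamma^{\pm1}$. Let $\alpha$ be the arc of $c$ from a point $x$ to $\gamma x$. Each $B^n\alpha$ is the arc of $c$ from $B^nx$ to $\gamma^{\pm1}B^nx$. These arcs have bounded diameter, because $\gamma$ acts on $c$ isometrically and cocompactly. By Lemma~\ref{lem:bounded}, the points $\wt h(x)$ and $\gamma\wt h(x)$ lie on one strong stable leaf. This contradicts~\eqref{eq:lines}.
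\end{proof}

\subsection{Free sides}

A side at $p$ is \emph{free} if $p\in C$ and the side is disjoint from $C$. A free side is blocked, since $\wt\Lambda$ has a point over each of its points and none over $p$.

\begin{lemma}\label{lem:free}
If $C\ne\varnothing$, there is a free side, and there are finitely many modulo $G$.
\end{lemma}

\begin{proof}
We first show that $C$ is locally a product. Given $p\in C$, take a rectangle around $p$ and the corresponding $T$ from Lemma~\ref{lem:height}. Choose a smaller rectangle $R$ around $p$ such that $R\times[-T,T]$ misses $\wt\Lambda$. If $o\in R\setminus C$, then $\wt\Lambda$ has a point over $o$ whose height is outside $[-T,T]$. So either the stable or the unstable segment of $R$ through $o$ is disjoint from $C$. It follows that $C\cap R=A\times A'$ for compact sets $A,A'\subset[0,1]$. Call such a rectangle \emph{good}.

If a free side is based in the interior of a good rectangle, its base has an extreme coordinate in $A$ or in $A'$. It thus lies on one of four lines, each containing at most one periodic point. Since $M$ is compact, the interiors of finitely many good rectangles cover $C$ modulo $G$. This proves finiteness.

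For existence, join a point outside $C$ to a point of $C$ by a chain of segments, and stop on first meeting $C$. We obtain a segment $[o,o']$ that meets $C$ only at $o$. Assume it is stable. Choose $t_n\to-\infty$ and distinct $\gamma_n\in G$ such that $\gamma_n(o,t_n)$ converges. The limit lies over some $p\in C$. Let $R$ be a good rectangle around $p$.

The heights of the points $\gamma_n(o,0)$ tend to $+\infty$, while the distance from $\gamma_n(o,0)$ to the orbit $\gamma_no'$ is a positive constant. By Lemma~\ref{lem:contraction}, the segment $\gamma_n[o,o']$ is not contained in $R$ for large $n$. It therefore runs from $\gamma_no$ to an edge of $R$ without meeting $C$ again. So the first coordinate of $\gamma_no$ is $\min A$ or $\max A$. Passing to a subsequence, say it is always $\max A$. Then this is also the first coordinate of $p$.

Now all the $\gamma_no$ lie on one unstable line, which is preserved by $\gamma_m\gamma_n^{-1}\neq1$ for $m\ne n$. This line contains a periodic point, so in $M$ the orbit $o$ is backward asymptotic to a periodic orbit. The limit point chosen above projects into that periodic orbit. Hence $p$ is periodic. One stable side at $p$ misses $C$ near $p$. By Proposition~\ref{prop:periodic}(2), the whole side misses $C$.
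\end{proof}

\subsection{Periodic lozenges}

\begin{lemma}\label{lem:no-lozenge}
There is no section over a periodic lozenge.
\end{lemma}

\begin{proof}
Suppose that $\sigma$ is one, and let $\gamma$ be given by Proposition~\ref{prop:periodic}(3). Then $\gamma\sigma$ is a section over the same lozenge. It is higher than $\sigma$ at one corner and lower at the other, which contradicts (S1).
\end{proof}

\begin{lemma}\label{lem:lozenge}
If $C=\varnothing$, every periodic lozenge has a blocked side among its edges.
\end{lemma}

\begin{proof}
Use the coordinates $(s,u)$ of the lozenge, with corners $p_0=(0,0)$ and $p_1=(1,1)$. Suppose that neither of the sides $\{0\}\times(0,1)$ and $\{1\}\times(0,1)$ is blocked. Then there are $u_0,u_1\in(0,1)$ such that, for $i=0,1$, every point of $\wt\Lambda$ over $(i,u_i)$ reaches $p_i$. Moving $(1,u_1)$ by the stabilizer of its side, we may assume that $u_1\le u_0$.

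Every orbit meets $\wt\Lambda$ at arbitrarily large heights. Indeed, in $M$ it accumulates on an orbit that meets $\Lambda$, and (S2) applies. So Lemma~\ref{lem:height} gives a section over the stable segment $[0,1]\times\{u_0\}$. Its point over $(0,u_0)$ reaches $p_0$. By Lemma~\ref{lem:rectangle}, applied to the rectangles with vertex $(0,u_0)$, the section extends over the part $u\le u_0$ of the lozenge. The point of this extension over $(1,u_1)$ reaches $p_1$. The rectangles with vertex $(1,u_1)$ then extend it over the part $u\ge u_1$. This contradicts Lemma~\ref{lem:no-lozenge}.
\end{proof}

\section{Skew flows and tripods}\label{sec:skew}

In this section $\phi$ is skew, and $\cO=\{(a,b):a<b<a+1\}$. We first determine how far the traces extend. We then deduce that tripods admit no shortcuts, and prove Theorem~\ref{thm:skew}.

We call $b=a$ the \emph{lower boundary} of the strip. The change of coordinates $(a,b)\mapsto(-a,1-b)$ preserves both foliations and exchanges the two boundary lines. The change $(a,b)\mapsto(-b,-a)$ preserves each boundary line and exchanges the foliations. Together with the reversal of $\phi$, it lets us interchange the words stable and unstable.

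A homeomorphism of $\cO$ preserving both foliations acts on the two coordinates separately, and is either increasing in both or decreasing in both. In the first case we call it \emph{increasing}. The increasing elements of $G$ form a subgroup of index at most two, and the square of any lift of $\beta$ is increasing. Finally, for $(a,b)\in\cO$ the set
\begin{equation}\label{eq:lozenge}
\bigl([a,b]\times[b,a+1]\bigr)\cap\cO
\end{equation}
is a lozenge with corners $(a,b)$ and $(b,a+1)$.

\subsection{The extent of the traces}

\begin{lemma}\label{lem:no-line}
No trace projects onto a whole line.
\end{lemma}

\begin{proof}
Suppose that an unstable trace covers $\{a\}\times(a,a+1)$. The stable trace through its point over $(a,a+\frac12)$ covers $[a-\eps,a+\eps]\times\{a+\frac12\}$ for some $\eps\in(0,\frac12)$. Choose a periodic point $(a',b')$ with
\[
a-\eps<a'<a<b'<a+\eps.
\]
The lozenge~\eqref{eq:lozenge} at $(a',b')$ is a union of rectangles with vertex $(a,a+\frac12)$, each having two edges covered by these traces. Lemma~\ref{lem:rectangle} gives a section over the lozenge, contrary to Lemma~\ref{lem:no-lozenge}.
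\end{proof}

For $x\in\wt\Lambda$ over $(a,b)$, denote the projections of its stable and unstable traces by
\[
\{(a',b):a_-<a'<a_+\}\qquad\text{and}\qquad\{(a,b'):b_-<b'<b_+\}.
\]
We say that $x$ is \emph{low} if $b_-=a$. This means that its unstable trace runs all the way to the lower boundary.

\begin{lemma}\label{lem:low}
If $x$ is low, then $a_+=b$ and $b_+\le a_-+1$. All points of the two traces through $x$ are low, and have the same values of $a_-$ and $b_+$ as $x$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:no-line}, a low point has $b_+<a+1$. As $b'$ increases to $b_+$, the height of its unstable trace over $(a,b')$ is bounded below, by Lemma~\ref{lem:height}. It therefore tends to $+\infty$. Fix $a'\in(a,b)$, and apply Lemma~\ref{lem:height} to the rectangle $[a,a']\times[b,b_+]\subset\cO$. For $b'$ near $b_+$, the stable trace through that high point covers $[a,a']\times\{b'\}$. Lemma~\ref{lem:rectangle}, applied to $[a,a']\times[b,b']$, then gives $a_+>a'$. Thus $a_+=b$.

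Symmetrically, $a_+=b$ implies $b_-=a$. One of these equivalent conditions concerns only the stable trace, and the other only the unstable trace. So all points of both traces are low.

Let $x'$ be the point over $(a',b)$ on the stable trace of $x$. Lemma~\ref{lem:rectangle} gives
\[
b_+(x')\ge\min\{b_+(x),\,a'+1\}.
\]
As $x'$ is low, $b_+(x')<a'+1$. Hence $b_+(x')\ge b_+(x)$, and exchanging $x$ and $x'$ gives equality. Letting $a'$ decrease to $a_-$ in the inequality $b_+<a'+1$, we get $b_+\le a_-+1$. Symmetrically, $a_-$ is constant along the unstable trace. The remaining two assertions of constancy hold by definition.
\end{proof}

\subsection{Tripods}

Let $x$ be a low point over $(a,b)$. The \emph{tripod} at $x$ consists of three \emph{legs} issuing from $x$. Two are the halves $\ell_1,\ell_2$ of its unstable trace. The third, $\ell_3$, is the half of its stable trace that lies over $[a,b)\times\{b\}$. Increasing deck transformations, and increasing lifts of iterates of $\beta$, map tripods to tripods.

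\begin{lemma}\label{lem:tripod}
For every $D$ there is $D'$ with the following property. If $y$ and $z$ lie on different legs of a tripod and $d(y,z)\le D$, then the arc of the tripod from $y$ to $z$ has diameter at most $D'$.
\end{lemma}

\begin{proof}
Apply an increasing deck transformation to move $y$ and $z$ into a compact set that depends only on $D$. By Lemma~\ref{lem:low}, the numbers $a_-$ and $b_+$ are constant on the tripod. By (S2), there is $\eps>0$, depending only on $D$, such that the projections $(a,b)$ of both $y$ and $z$ satisfy
\begin{equation}\label{eq:margins}
|a|\le1/\eps,\qquad a-a_-\ge\eps,\qquad b-a\ge\eps,\qquad b_+-b\ge\eps.
\end{equation}
Along the arc from $y$ to $z$, each of $a$ and $b$ is monotone. The difference $b-a$ increases along one leg and decreases along the other two, as one moves away from the center. So it is at least the smaller of its values at $y$ and $z$. Hence~\eqref{eq:margins} holds on the whole arc. Since $b_+\le a_-+1$, we also have $b-a\le1-2\eps$ there. The arc therefore projects into the compact set
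\[
K=\{(a,b):|a|\le1+1/\eps,\ \eps\le b-a\le1-\eps\}\subset\cO.
\]

It remains to bound heights. Take a point of the arc, over $(a,b)$. The stable segment from $(a,b)$ to $(b-1+\eps,b)$ and the unstable segment from $(a,b)$ to $(a,a+1-\eps)$ both lie in $K$. The traces through our point cover neither of them, because
\[
b-1+\eps\le b_+-1\le a_-\qquad\text{and}\qquad a+1-\eps\ge a_-+1\ge b_+.
\]
By Lemma~\ref{lem:height}, the height of the point lies in an interval $[-T,T]$ that depends only on $K$. So the arc is contained in $K\times[-T,T]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:skew}]
Suppose that a trace $c$ is preserved by a nontrivial $\gamma\in G$. It covers a whole side. By the symmetries above, we may assume that this side is unstable and ends on the lower boundary. Then every $x\in c$ is low. Fix one, and consider its tripod, in which $\ell_1\cup\ell_2=c$. The map $\wt h$ sends the tripod continuously into one leaf $L$ of $\wt\Gamma$. Let $W\subset L$ be the strong stable leaf through $\wt h(x)$. We claim that
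\begin{equation}\label{eq:third}
\wt h(\ell_3)\subset W.
\end{equation}

Each of $\ell_1,\ell_2$ contains $\gamma x$ or $\gamma^{-1}x$. By~\eqref{eq:lines}, neither is mapped into $W$. If~\eqref{eq:third} fails, then each of the three legs has a maximal initial arc that is mapped into $W$. These arcs are compact, possibly reduced to $x$, and their images lie in a compact segment of $W$. Take a product chart of $L$ around this segment. Let $v$ be the coordinate that is constant on strong stable segments, with $v=0$ on our segment.

Prolong the three arcs slightly, keeping their images in the chart. By maximality, $v\circ\wt h$ is not identically zero on any of the prolonged arcs. On two of them it takes values of the same sign. By the intermediate value theorem, there are points $y$ and $z$ on different legs with
\[
v(\wt h(y))=v(\wt h(z))\ne0.
\]
So $\wt h(y)$ and $\wt h(z)$ lie on one strong stable leaf.

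Let $B$ be the square of a lift of $\beta$. By~\eqref{eq:semiconj}, $d(\wt hB^ny,\wt hB^nz)\to0$ as $n\to+\infty$. Since $\wt h$ moves points a bounded distance, $d(B^ny,B^nz)$ is bounded for $n\ge0$. The points $B^ny$ and $B^nz$ lie on different legs of the tripod at $B^nx$. By Lemma~\ref{lem:tripod}, the arc $[x,y]$ has forward iterates of bounded diameter. By Lemma~\ref{lem:bounded}, it is mapped into $W$. Thus $y$ belongs to the maximal initial arc of its leg, and $v(\wt h(y))=0$. This contradiction proves~\eqref{eq:third}.

The same argument for $f^{-1}$ and $\beta^{-1}$ shows that $\wt h(\ell_3)$ lies in the strong unstable leaf through $\wt h(x)$. A path contained in a strong stable leaf and in a strong unstable leaf is constant, so $\wt h(\ell_3)$ is a point. Then $\ell_3$ is bounded in $\wt M$. This is impossible, because its projection $[a,b)\times\{b\}$ leaves every compact subset of $\cO$.
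\end{proof}

\section{Proof of accessibility}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $f$ is not accessible. Theorem~\ref{thm:hhu} provides a nonempty invariant $su$-lamination $\Gamma$, to which the preceding sections apply. Fix a lift $B$ of $\beta$.

Consider a family of sides that is invariant under $G$ and $B$, and finite modulo $G$. Since $B$ normalizes $G$, it permutes the finitely many $G$-orbits in the family. So each side $r$ of the family satisfies $B^kr=\gamma r$ for some $k>0$ and $\gamma\in G$. The lift $\gamma^{-1}B^k$ of $\beta^k$ preserves $r$. By Proposition~\ref{prop:no-periodic}, such a family contains no blocked side.

If $C\ne\varnothing$, Lemma~\ref{lem:free} shows that the free sides form a nonempty family of this kind, and they are all blocked. Hence $C=\varnothing$. By Lemma~\ref{lem:lozenge}, every periodic lozenge has a blocked side. We now apply Theorem~\ref{thm:flows}.

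If there are branching lines, consider the lozenges that have a periodic corner on a branching line. There is at least one, there are finitely many modulo $G$, and $B$ permutes them. Their sides form a family of the above kind that contains a blocked side, a contradiction.

If $\phi$ is skew, then~\eqref{eq:lozenge} gives a periodic lozenge. Over its blocked side there is a closed trace, by Lemma~\ref{lem:blocked}. This contradicts Theorem~\ref{thm:skew}.
\end{proof}

\end{document}
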